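\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\inflow}{\operatorname{in}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Fair, Stable, and Truthful Data Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Organizations that exchange data without payments need three assurances: each gets back the value it provides (\emph{reciprocity}), no group would do better alone (\emph{core stability}), and nobody profits by holding data back. Akrami et al.~\cite{ACGM} prove that the first two can always be met. Akrami and Chaudhury~\cite{AC} show that, under Shapley sharing, meeting them approximately is tractable for submodular utilities and PPAD-hard for supermodular ones. Both treat an exchange as a single transaction among agents whose datasets are given.

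We show that all three assurances can be given for \emph{all} monotone utilities when data is delivered in rounds and each round is credited by its own Shapley value. Our protocol is exactly core-stable and is $\eps$-reciprocal at all times, and contributing one's whole dataset is a dominant strategy. For $n$ agents with $L$-Lipschitz utilities it uses $O(n^3L/\eps)$ value queries. Rounds are necessary: with complementary data, no one-round mechanism is reciprocal, core-stable, and truthful, whatever its running time.

We then determine exactly when optimal welfare can be added. For \emph{substitutes}, a class containing all submodular utilities, we give a mechanism that is exactly reciprocal in every round, core-stable, welfare-optimal among all reciprocal outcomes, and immune to selective withholding by individuals and by groups. For submodular utilities it runs in time polynomial in $n$ and $\log(L/\eps)$. Conversely, any one utility outside this class, together with linear utilities, makes truthfulness and optimal welfare incompatible. For supermodular utilities the loss can be a factor $\Omega(n)$.
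\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}

\paragraph{Data exchange.}
Hospitals, laboratories, and other organizations often hold data that would improve each other's models, but cannot sell it. Bhaskara et al.~\cite{BGIKMS} and Akrami et al.~\cite{ACGM} propose to organize such trade by balancing utility. The benefit of each recipient is divided among its donors as credit, usually by the Shapley value. An exchange is \emph{reciprocal} if every agent's benefit equals its credit. It is \emph{core-stable} if no coalition can make all its members better off by sharing among themselves.

\paragraph{Existence and computation.}
A reciprocal and core-stable exchange exists for all continuous monotone utilities~\cite{ACGM}. Akrami and Chaudhury~\cite{AC} give an FPTAS for submodular utilities and prove PPAD-hardness for supermodular ones. A platform that wants to use these results faces three remaining obstacles.
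\begin{enumerate}
\item \emph{General utilities.} Datasets may overlap in some respects and complement each other in others. The algorithm of~\cite{AC} does not cover such instances, and the hardness result does.
\item \emph{Incentives.} The platform sees only the data that agents bring. If bringing less can pay, the guarantees apply to the wrong economy.
\item \emph{Welfare.} Core stability says little about total utility. In the lottery model of~\cite{BGIKMS}, maximizing welfare under reciprocity is NP-hard even for submodular utilities with Shapley sharing.
\end{enumerate}

\paragraph{Our contributions.}
We address all three obstacles with one change to the model: data may be delivered in several rounds. The gain in each round is divided by the Shapley value, and credit once earned is kept. This is the accounting of the federated Shapley value of Wang et al.~\cite{WRZJS}. We require reciprocity after every round. With a single round we recover the model of~\cite{ACGM,AC}.
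\begin{enumerate}
\item \emph{A truthful FPTAS for all monotone utilities} (Theorem~\ref{thm:pool}). We give an exactly core-stable, $\eps$-reciprocal protocol in which no agent or group gains by contributing only part of its data. It evaluates utilities only on bundles that it has already delivered. For indivisible records it is reciprocal up to one record per partner, and hiding any set of records is weakly dominated by contributing them last (Corollary~\ref{cor:records}).

\item \emph{Optimal welfare for substitutes} (Theorem~\ref{thm:substitutes}). Suppose that the marginal value of a donor's contribution never rises when another donor contributes more. Then one mechanism is exactly reciprocal, core-stable, and welfare-optimal, and remains truthful when groups of agents can withhold different data from different recipients. It uses fewer than $2n^2$ rounds. Its credits are exactly computable in polynomial time.

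\item \emph{Substitutes are the exact boundary} (Theorems~\ref{thm:maximal} and~\ref{thm:price}). For every other utility function there is an economy, with all remaining agents linear, in which no welfare-optimal mechanism is truthful. With supermodular utilities, truthfulness can cost a factor $\Omega(n)$ in welfare, and the optimal welfare is NP-hard to approximate within $2^n$.

\item \emph{One round is not enough} (Theorem~\ref{thm:one-round}). In a supermodular economy, every reciprocal and core-stable one-round mechanism lets some agent multiply its utility by $n-3$ by hiding half its data. In a submodular economy, every such mechanism loses a factor $\Omega(n)$ in welfare.
\end{enumerate}
Thus, once rounds are allowed, complementarity no longer obstructs fairness, stability, or their computation. What it obstructs is welfare.

\paragraph{Scope.}
An agent's total credit in our model is generally not its Shapley share of the final bundles, so there is no conflict with the hardness theorem of~\cite{AC}. The fourth result shows that both positive results fail under that accounting. As in~\cite{ACGM,AC}, the platform can evaluate utilities, and truthfulness concerns only the data that agents make available. We leave open whether submodular utilities admit a truthful, reciprocal, and core-stable mechanism with one round.

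\subsection{Technical Overview}

\paragraph{The difficulty with one round.}
In a single transaction, changing one donor's contribution changes the credit of the other donors. Akrami and Chaudhury~\cite{AC} control these effects when their sign is negative, and use them to encode a fixed-point problem when it is positive. With rounds, a delivery affects only the credit for later deliveries. The task becomes one of choosing the order.

\paragraph{Overview of the general protocol.}
The agent with the lowest surplus adds a small portion of its data to a pool, which every remaining agent receives. An agent leaves when it has nothing more to add. The last member of a coalition to leave has all the data of the others, which gives core stability. Withholding data amounts to leaving early, which cannot help. For reciprocity, we bound the joint debt of every set of $s$ agents by a multiple of $s(n-s)$. This quadratic bound survives the departure of indebted agents.

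\paragraph{Overview of the mechanism for substitutes.}
For substitutes, a set of donors never earns more at a recipient than the value of its data alone. Conversely, every circulation of credit within these bounds can be realized by a short sequence of trading cycles. The reciprocal outcomes therefore form a polytope of polymatroidal flows, and we choose a lexicographically maximum flow in it. If all withholding agents gained, an exchange argument would produce a nonzero circulation that can be added to the optimum after withholding and subtracted from the optimum before it. One of these two changes would be an improvement.

\paragraph{Overview of the converse.}
Chains of linear agents let us attach arbitrary weights to the credits at a given recipient. A bottleneck makes the utility of one donor fall when the credit of another rises. Truthfulness then forces a monotonicity property on the support function of the achievable credits. At weights in $\{0,1\}$, this property is the substitutes condition.

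\subsection{Further Related Work}

The closest work on incentives is that of Bhaskara et al.~\cite{BGIKMS}, where agents may hide data or tasks. They give a strategyproof greedy rule and a logarithmic welfare approximation. For proportional sharing, they show that approximately optimal welfare conflicts both with strategyproofness and with the core. Other models of incentives in data sharing involve collection costs~\cite{KGJ,HPY}, competition~\cite{YK,CGL}, or joining times~\cite{Chen}. In particular, Yang and Kandasamy~\cite{YK} study a multi-round protocol for pairwise swaps of equally valued goods with known endowments. Manipulation by withholding endowments goes back to Postlewaite~\cite{Postlewaite}. For barter of rival goods, truthful and efficient mechanisms are known under restricted preferences~\cite{AHM,MW}.

Several of our tools are classical. Polymatroidal flows are due to Hassin~\cite{Hassin} and Lawler and Martel~\cite{LM}, and our incentive proof adapts the exchange arguments of discrete convex analysis~\cite{Murota}. Lemma~\ref{lem:installments} is a version, for monotone utilities, of rate splitting for multiple-access channels~\cite{GRUW}, with the same count of pieces. Delivery along cycles follows the top trading cycles algorithm~\cite{SS}. The invariant in Lemma~\ref{lem:debt} is in the spirit of the analysis of greedy cup emptying~\cite{DS}, and Theorem~\ref{thm:maximal} is a maximal-domain result in the style of Gul and Stacchetti~\cite{GS}. Certifying core stability by an order of the agents is due to Akrami et al.~\cite{ACGM}, and circulations of credit drive the algorithm of~\cite{AC}.

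\paragraph{Organization.}
Section~\ref{sec:prelim} defines the model. Sections~\ref{sec:pool} and~\ref{sec:substitutes} give the two mechanisms, and Section~\ref{sec:barriers} proves the negative results.

\section{Preliminaries}
\label{sec:prelim}

Let $N$ be a set of $n\ge2$ agents. An exchange is a matrix $x=(x_{ij})_{i\ne j}$ with entries in $[0,1]$, in which $x_{ij}$ says how much of the dataset of donor $i$ has reached recipient $j$. Agent $j$ has a continuous, nondecreasing utility $u_j:[0,1]^{N\setminus\{j\}}\to\mathbb R_{\ge0}$ with $u_j(0)=0$. It measures the gain over what $j$ achieves with its own data. We write $u_j(x)$ for the value of the column $x_{\cdot j}$. All our examples can be scaled to have values in $[0,1]$.

For a vector $z$, let $z[S]$ agree with $z$ on $S$ and vanish elsewhere, and let $z(S)=\sum_{i\in S}z_i$. The symbols $\vee$ and $\wedge$ denote coordinatewise maximum and minimum. A utility is \emph{submodular} if $u(z)+u(y)\ge u(z\vee y)+u(z\wedge y)$ for all $z,y$, and \emph{supermodular} if the reverse inequality always holds.

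For running times, we assume an oracle that returns the exact utility of a rational bundle, with polynomial bit length. Where stated, we also assume a known rational $L\ge1$ such that each utility is $L$-Lipschitz in each coordinate. The accuracy $\eps\in(0,1]$ is rational.

\begin{definition}[Schedules and credits]
A \emph{schedule} is a sequence of exchanges $0=x^0\le x^1\le\dots\le x^\tau$. If round $t$ moves the bundle of $j$ from $z$ to $z'$, each donor earns its Shapley value in the game
\[
S\longmapsto u_j(z\vee z'[S])-u_j(z).
\]
Let $f^t_{ij}$ be the credit earned by $i$ at $j$ in the first $t$ rounds, so that $\sum_if^t_{ij}=u_j(x^t)$. The schedule is \emph{$\eps$-reciprocal} if the surplus
\[
\Delta^t_i=\sum_jf^t_{ij}-u_i(x^t)
\]
satisfies $|\Delta_i^t|\le\eps$ for all $i$ and all $t$. It is \emph{reciprocal} if all these surpluses vanish.
\end{definition}

The \emph{credit matrix} $f^\tau$ of a reciprocal schedule is a circulation, and the flow through an agent is its final utility. In both of our mechanisms, a recipient has at most one donor per round. That donor earns the whole gain, so no Shapley value has to be estimated.

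\begin{definition}[Stability and welfare]
A \emph{report} is an exchange $a$, where $a_{ij}$ is the most that $i$ makes available to $j$. A schedule \emph{for $a$} has a final exchange $x\le a$. It is \emph{core-stable} if every nonempty $T\subseteq N$ contains an agent $j$ with $u_j(x)\ge u_j(a_{\cdot j}[T])$. Its \emph{welfare} is $\sum_ju_j(x)$. It is \emph{welfare-optimal} if it is reciprocal and no reciprocal schedule for $a$ has larger welfare.
\end{definition}

As in~\cite{ACGM}, a deviating coalition is not required to be reciprocal.

\begin{definition}[Truthfulness]
A \emph{mechanism} assigns to each report $a$ a schedule for $a$. Let $U_i(a)$ be the resulting utility of $i$. The mechanism is \emph{withholding-proof} if $U_i(a')\le U_i(a)$ whenever $a'\le a$ differs from $a$ only in row $i$. It is \emph{group withholding-proof} if, whenever $a'\le a$ and $a'\ne a$, this inequality holds for at least one agent whose row has changed.

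When each agent uploads a single fraction $a_i$ of its dataset, reports have the form $a_{ij}=a_i$. On these reports we call the two properties \emph{truncation-proof} and \emph{group truncation-proof}.
\end{definition}

\begin{definition}[Substitutes]
A utility $u$ on $[0,1]^M$ satisfies \emph{substitutes} if, for all distinct $i,k\in M$, the value $u(z)-u(z[M\setminus\{k\}])$ of the contribution of $k$ is nonincreasing in $z_i$.
\end{definition}

Every submodular utility satisfies substitutes. The inclusion is strict, as $z_1+z_2-z_1z_2+z_1^2z_2^2/2$ shows. Adding the coordinates of a bundle $y$ one at a time, we see that substitutes implies
\begin{equation}
u(z'+y)-u(z')\le u(z+y)-u(z)
\label{eq:sub}
\end{equation}
whenever $z\le z'$ and the supports of $y$ and $z'$ are disjoint.

\begin{proposition}
\label{prop:standalone}
Suppose that $u_j$ satisfies substitutes. In every schedule for $a$, a set $S$ of donors earns at most $u_j(a_{\cdot j}[S])$ at $j$.
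\end{proposition}
\begin{proof}
Fix an order of the donors in each round. This divides the schedule into steps $z\to z'$ that raise one coordinate. For a step in a coordinate of $S$, apply~\eqref{eq:sub} to $z[S]\le z'[S]$ and $y=z-z[S]$. This gives
\[
u_j(z')-u_j(z)\le u_j(z'[S])-u_j(z[S]).
\]
The other steps leave $z[S]$ unchanged, so the right-hand sides sum to at most $u_j(a_{\cdot j}[S])$. Averaging over the orders proves the claim.
\end{proof}

\section{The Algorithm for General Utilities}
\label{sec:pool}

\subsection{The pool algorithm}

Algorithm~\ref{alg:pool} keeps a set $R$ of \emph{active} agents and a pool $z$, where $z_i$ is the fraction that $i$ has contributed so far. Every active agent holds all contributions of the others. An agent that has left neither receives nor sends further data.

\begin{algorithm}[ht]
\caption{The pool algorithm for reported fractions $(a_i)_{i\in N}$}
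\label{alg:pool}
\begin{algorithmic}[1]
\State $\delta\gets\eps/(nL)$; $x\gets0$; $z\gets0$; $\Delta\gets0$; $R\gets N$.
\While{$R\ne\varnothing$}
  \State Choose $i\in R$ with the smallest $\Delta_i$, breaking ties by index.
  \State $z_i\gets\min\{z_i+\delta,a_i\}$.
  \For{each $j\in R\setminus\{i\}$}
    \State $x_{ij}\gets z_i$; let $\gamma$ be the resulting gain of $j$.
    \State $\Delta_i\gets\Delta_i+\gamma$; $\Delta_j\gets\Delta_j-\gamma$.
  \EndFor
  \If{$z_i=a_i$}
    \State $R\gets R\setminus\{i\}$.
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

Each pass through the outer loop is one round.

\subsection{Invariants and correctness}

\begin{lemma}[Debt invariant]
\label{lem:debt}
Suppose that no recipient gains more than $\lambda$ in one round. Then after every round,
\begin{equation}
\Delta(S)\ge-\lambda\,|S|\,(n-|S|)\qquad(S\subseteq N).
\label{eq:debt}
\end{equation}
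In particular, $|\Delta_i|\le(n-1)\lambda$ for every agent $i$.
\end{lemma}
\begin{proof}
The invariant holds initially. Consider a round with donor $i$. If $i\in S$, then $\Delta(S)$ does not decrease. Otherwise, put $s=|S|$ and $k=|S\cap R|$. The round lowers $\Delta(S)$ by at most $k\lambda$.

Write $\beta(s)=s(n-s)$. Before the round, the choice of $i$ gives $\Delta(S\cap R)\ge k\Delta_i$. Therefore
\[
\begin{aligned}
(k+1)\Delta(S)&=k\Delta(S)+\Delta(S\cap R)+\Delta(S\setminus R)\\
&\ge k\Delta(S\cup\{i\})+\Delta(S\setminus R)\\
&\ge-\lambda\bigl(k\beta(s+1)+\beta(s-k)\bigr)\\
&=-\lambda(k+1)\bigl(\beta(s)-k\bigr).
\end{aligned}
\]
So $\Delta(S)\ge-\lambda\beta(s)+k\lambda$ before the round, and~\eqref{eq:debt} holds after it. For the last claim, take $S=\{i\}$ and $S=N\setminus\{i\}$, and use $\Delta(N)=0$.
\end{proof}

\begin{lemma}[Core stability]
\label{lem:pool-core}
The schedule is core-stable.
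\end{lemma}
\begin{proof}
Let $j$ be the last member of a coalition $T$ to leave. Every other member $i$ reached $z_i=a_i$ while $j$ was active. Hence $j$ holds all the reported data of $T$.
\end{proof}

\begin{lemma}[Truthfulness]
\label{lem:pool-truth}
The algorithm is group truncation-proof.
\end{lemma}
\begin{proof}
Let $a'\le a$ and $T=\{i:a_i'<a_i\}\ne\varnothing$. In the run on $a'$, consider the first round in which a member $i$ of $T$ leaves. The two runs agree before this round. Indeed, they choose the same donor from the same state. A donor outside $T$ acts identically in both. A donor in $T$ that does not reach its smaller report adds exactly $\delta$ and stays active in both.

In the round in question, $i$ is the donor and receives nothing. So it leaves the run on $a'$ with a bundle that it also holds in the run on $a$. In that run its bundle can only grow.
\end{proof}

The proof shows more: at the moment when an agent could leave early, the worst outcome from continuing is at least the outcome from leaving. Thus the algorithm is obviously strategyproof in the sense of Li~\cite{Li}.

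\begin{theorem}
\label{thm:pool}
For all monotone $L$-Lipschitz utilities, Algorithm~\ref{alg:pool} is exactly core-stable, $\eps$-reciprocal, and exactly group truncation-proof. It uses $O(n^3L/\eps)$ value queries, with polynomial arithmetic overhead.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:debt} applies with $\lambda=L\delta=\eps/n$ and gives $\eps$-reciprocity. Lemmas~\ref{lem:pool-core} and~\ref{lem:pool-truth} give the other two properties. Each agent is the donor at most $\lceil1/\delta\rceil$ times, and a round uses fewer than $n$ queries.
\end{proof}

The same protocol handles indivisible records that are not interchangeable. Let each agent own a finite set of records, and let $u_j$ be any monotone function of the set of records received. In the \emph{pool game}, the active agent with the lowest surplus either contributes a new record of its choice or leaves.

\begin{corollary}
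\label{cor:records}
Suppose that no single record ever raises a utility by more than $\lambda$. Then the following hold in the pool game.
\begin{enumerate}
\item For all strategies, $|\Delta_i|\le(n-1)\lambda$ at all times.
\item If agents leave only when they have no records left, the outcome is core-stable.
\item Modify any strategy so that, where it would leave, it first contributes its remaining records. The modified strategy does at least as well against all strategies of the others.
\end{enumerate}
\end{corollary}
\begin{proof}
The proofs of Lemmas~\ref{lem:debt} and~\ref{lem:pool-core} apply unchanged. For the third claim, the two plays agree until the original strategy leaves. From then on, the agent can only receive more records.
\end{proof}

\section{The Mechanism for Substitutes}
\label{sec:substitutes}

Throughout this section, all utilities satisfy substitutes.

\subsection{The circulation mechanism}

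For a report $a$, let $\rho_j(S)=u_j(a_{\cdot j}[S])$. By~\eqref{eq:sub}, this is a monotone submodular set function. For a matrix $f$, write $f_j(S)=\sum_{i\in S}f_{ij}$ and $\inflow_j(f)=f_j(N\setminus\{j\})$. Let $P(a)$ be the set of circulations $f$ that satisfy the \emph{capacity constraints}
\begin{equation}
f\ge0,\qquad f_j(S)\le\rho_j(S)\quad(j\in N,\ S\subseteq N\setminus\{j\}).
\label{eq:capacity}
\end{equation}
By Proposition~\ref{prop:standalone}, $P(a)$ contains the credit matrix of every reciprocal schedule for $a$. A set $S$ is \emph{$f$-tight at $j$} if $f_j(S)=\rho_j(S)$. By submodularity, these sets are closed under union and intersection.

Fix an order $e_1,e_2,\dots$ of the edges, independent of the report. Write $f\succ g$ if $(\sum_ef_e,f_{e_1},f_{e_2},\dots)$ is lexicographically larger than the corresponding list for $g$. Let $f^a$ be the $\succ$-largest point of $P(a)$. The \emph{circulation mechanism} outputs the schedule with credit matrix $f^a$ that Lemma~\ref{lem:cycles} constructs.

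\subsection{Implementing a circulation}

We first consider one recipient, with utility $u$ and available bundle $b$. An \emph{installment} raises one coordinate of its current bundle $z$, staying below $b$, and pays the gain to that donor. Put
\[
\rho^z(S)=u(z\vee b[S])-u(z).
\]
A vector $\varphi\in\mathbb R^A_{\ge0}$ of amounts owed to a set $A$ of donors is \emph{payable at $z$} if $\varphi(S)\le\rho^z(S)$ for all $S\subseteq A$. Again $S$ is \emph{tight} if equality holds. If $S$ is tight and $S'\subseteq A\setminus S$, then
\begin{equation}
\varphi(S')=\varphi(S\cup S')-\varphi(S)\le\rho^z(S\cup S')-\rho^z(S)=\rho^{z\vee b[S]}(S').
\label{eq:split}
\end{equation}
So the amounts owed to $A\setminus S$ are payable at $z\vee b[S]$. If $A$ is tight at $z$, then $A\setminus S$ is tight there.

\begin{lemma}[Installments]
\label{lem:installments}
Let $A\ne\varnothing$, and let $\varphi\in\mathbb R^A_{\ge0}$ be payable at $z$. Starting from $z$, at most $2|A|-1$ installments from donors in $A$ pay exactly $\varphi$. If $A$ is tight, they end at $z\vee b[A]$.
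\end{lemma}
\begin{proof}
We use induction on $|A|$. Choose $i\in A$. Raise $z_i$ to $t$ and subtract the gain from $\varphi_i$, where $t\le b_i$ is the largest value that leaves $\varphi$ nonnegative and payable. It exists by continuity. For a set containing $i$, both sides of its constraint fall by the same amount. In particular, tightness of $A$ is preserved.

Suppose that a nonempty proper subset $S$ of $A$ is now tight. Apply induction first to $S$, and then to $A\setminus S$ using~\eqref{eq:split}. This takes at most $1+(2|S|-1)+(2|A\setminus S|-1)=2|A|-1$ installments, and ends at the required bundle if $A$ is tight.

Otherwise, all constraints of nonempty sets avoiding $i$ are slack. By the choice of $t$, either $\varphi_i=0$ or $t=b_i$. In the second case $0\le\varphi_i\le\rho^z(\{i\})=0$, so $\varphi_i=0$ in both. If $|A|=1$, we are done; when $A$ is tight, the value $t=b_i$ was allowed and hence chosen. If $|A|>1$, then $A$ is not tight, since otherwise $A\setminus\{i\}$ would be tight as well. We finish by applying induction to $A\setminus\{i\}$.
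\end{proof}

\begin{lemma}[Trading cycles]
\label{lem:cycles}
Every $f\in P(a)$ is the credit matrix of a reciprocal schedule for $a$ with fewer than $2n^2$ rounds. If $A_j$ is the largest $f$-tight set at $j$, the final exchange has $x_{ij}=a_{ij}$ for all $i\in A_j$.
\end{lemma}
\begin{proof}
For each recipient $j$, apply Lemma~\ref{lem:installments} first to $A_j$ and then, using~\eqref{eq:split}, to the other donors. Skip either step if its set is empty. This gives a list of fewer than $2n$ installments that pays $f_{\cdot j}$ and delivers all the reported data of $A_j$.

We execute the lists so that the unpaid credits always form a circulation. If the current installment of some recipient has no remaining gain, complete it in a round of its own. Otherwise, let every recipient with an unfinished list point to the donor of its current installment. That donor is still owed credit. By conservation it still owes credit, so its own list is unfinished. Hence the pointers contain a cycle.

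Let $\gamma>0$ be the smallest remaining gain of a current installment on the cycle. In one round, advance each of these installments until its recipient gains $\gamma$, and complete those whose remaining gain is exactly $\gamma$. Every agent on the cycle gains $\gamma$ and earns $\gamma$. All surpluses therefore remain zero, and each round completes at least one installment.
\end{proof}

\subsection{Stability and incentives}

\begin{lemma}[Core stability]
\label{lem:flow-core}
Let $A_j$ be the largest $f^a$-tight set at $j$. Every schedule for $a$ that ends with $x_{ij}=a_{ij}$ for all $j$ and all $i\in A_j$ is core-stable.
\end{lemma}
\begin{proof}
The edges $(i,j)$ with $i\notin A_j$ contain no directed cycle, since we could increase $f^a$ along one. So every nonempty coalition $T$ has a member $j$ that none of these edges enters from $T$. Then $T\setminus\{j\}\subseteq A_j$, and $j$ holds all the reported data of $T$.
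\end{proof}

\begin{lemma}[Truthfulness]
\label{lem:flow-truth}
Let $a'\le a$, and let $T\ne\varnothing$ be the set of agents whose rows differ. Then $\inflow_i(f^{a'})\le\inflow_i(f^a)$ for some $i\in T$.
\end{lemma}
\begin{proof}
Write $f=f^a$ and $g=f^{a'}$, and let $\rho$ and $\rho'$ be the corresponding capacities. Tightness for $g$ refers to $\rho'$. Suppose that $\inflow_i(g)>\inflow_i(f)$ for all $i\in T$.

Call a matrix $d$ \emph{admissible} if, for all small $\theta>0$, the matrix $g+\theta d$ satisfies~\eqref{eq:capacity} for $a'$ and $f-\theta d$ satisfies~\eqref{eq:capacity} for $a$. By convexity, sums of admissible matrices are admissible. It suffices to find a nonzero admissible circulation $d$. If $d\succ0$, then $g+\theta d$ contradicts the choice of $g$. Otherwise $f-\theta d$ contradicts the choice of $f$.

Call an edge $(k,j)$
\begin{itemize}
\item \emph{forward} if $k\notin T$ and $f_{kj}>g_{kj}$;
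\item \emph{backward} if $g_{kj}>f_{kj}$, or if $k\in T$ and $g_{kj}>0$.
\end{itemize}
No edge is of both kinds. Let $W$ be the set of agents $v$ that have $\inflow_v(g)>\inflow_v(f)$ or an outgoing forward edge. Then $T\subseteq W$. By conservation, an agent outside $W$ has the same flow under $f$ and $g$ on each outgoing edge. Hence $W$ contains the tail of every backward edge, and every $j$ with $\inflow_j(f)>\inflow_j(g)$.

For each $v\in W$ we construct a successor $v'\in W$ and a nonzero admissible matrix $d^v$. This matrix will be positive only on forward edges and negative only on backward edges. Its net outflow will be $1$ at $v$, $-1$ at $v'$, and zero elsewhere. Let $\chi_{kj}$ be the indicator of the edge $(k,j)$. We use repeatedly that an $f$-tight set $A$ at $j$ satisfies
\begin{equation}
g_j(A)\le\rho'_j(A)\le\rho_j(A)=f_j(A).
\label{eq:tight}
\end{equation}

\emph{Case 1: $\inflow_v(g)>\inflow_v(f)$.} Let $A$ be the largest $f$-tight set at $v$. By~\eqref{eq:tight}, some $l\notin A$ has $g_{lv}>f_{lv}$. Take $d^v=-\chi_{lv}$ and $v'=l$. This is admissible because $l$ lies in no $f$-tight set at $v$.

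In the remaining cases, $v$ has a forward edge $(v,j)$. All tight sets below are at $j$. Let $A$ be the largest $f$-tight set that avoids $v$.

\emph{Case 2: $v$ lies in no $g$-tight set, and $\inflow_j(f)>\inflow_j(g)$.} Take $d^v=\chi_{vj}$ and $v'=j$.

In the last two cases we find a backward edge $(l,j)$ such that $l\notin A$ and $l$ lies in every $g$-tight set containing $v$. We then take $d^v=\chi_{vj}-\chi_{lj}$ and $v'=l$. Adding $\theta d^v$ to $g$ raises only sets that contain $v$ but not $l$, and these are not $g$-tight. Subtracting it from $f$ raises only sets that contain $l$ but not $v$, and these are not $f$-tight. Also $g_{lj}>0$ and $f_{vj}>0$. So $d^v$ is admissible.

\emph{Case 3: $v$ lies in no $g$-tight set, and $\inflow_j(f)\le\inflow_j(g)$.} Let $C$ be the set of donors of $j$ outside $A$. By~\eqref{eq:tight}, $g_j(C)\ge f_j(C)$. Since $v\in C$ and $f_{vj}>g_{vj}$, some $l\in C$ has $g_{lj}>f_{lj}$.

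\emph{Case 4: $v$ lies in a $g$-tight set.} Let $B$ be the smallest such set, and put $C=B\setminus A$, so that $v\in C$. Every $l\in B\setminus\{v\}$ has $g_{lj}>0$, since otherwise $B\setminus\{l\}$ would be $g$-tight. If $C$ meets $T$, we can therefore take any $l\in C\cap T$. Otherwise the donors in $C$ report the same data in $a$ and $a'$, and~\eqref{eq:sub} gives
\begin{equation}
g_j(C)\ge\rho_j'(B)-\rho_j'(A\cap B)\ge\rho_j(A\cup C)-\rho_j(A)\ge f_j(C).
\label{eq:cross}
\end{equation}
As in Case~3, some $l\in C$ has $g_{lj}>f_{lj}$.

The successor map on the nonempty finite set $W$ has a cycle. The sum of the matrices $d^v$ along this cycle is an admissible circulation. It is nonzero because no edge occurs with both signs.
\end{proof}

The proof uses only that $\rho$ and $\rho'$ are monotone and submodular, that $\rho'\le\rho$, and the middle inequality in~\eqref{eq:cross}. So it also covers agents who hide arbitrary subsets of their records, when utilities are submodular in the records.

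\subsection{Running time and rational encodings}

\begin{lemma}
\label{lem:time}
The matrix $f^a$ is computable in polynomial time. For submodular $L$-Lipschitz utilities, one can compute a core-stable, $\eps$-reciprocal schedule that gives each agent $j$ a utility within $\eps/n$ of $\inflow_j(f^a)$, in time polynomial in the input size and $\log(L/\eps)$.
\end{lemma}
\begin{proof}
We use two results of Gr\"otschel, Lov\'asz, and Schrijver~\cite{GLS}. A submodular set function can be minimized in oracle-polynomial time. So can a linear function over a polytope that has a separation oracle and is defined by inequalities of polynomial bit length. The first result separates over $P(a)$. We obtain $f^a$ by maximizing the entries of its lexicographic list in turn, fixing each optimal value. These values are attained at vertices of $P(a)$, so they have polynomial length. Submodular minimization also gives the sets $A_j$.

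For the schedule, rescale the box below $a_{\cdot j}$ to the unit cube. This does not increase $L$. Put $K=\lceil8n^3L/\eps\rceil$ and
\[
\widehat u_j(z)=\int_0^1u_j\bigl(\lfloor Kz+\theta\one\rfloor/K\bigr)\,d\theta.
\]
Rounding commutes with $\vee$ and $\wedge$, so $\widehat u_j$ is monotone and submodular. It is continuous, and within a grid cell it is affine wherever the order of the fractional parts of $Kz$ is fixed. Each value needs at most $n$ queries at grid points. Moreover, $|\widehat u_j-u_j|\le nL/K$, and the two functions agree at the corners of the cube. Hence $f^a$ and the sets $A_j$ are the same for $\widehat u$ as for $u$.

We run Lemmas~\ref{lem:installments} and~\ref{lem:cycles} exactly for $\widehat u$. In an installment from $i$, submodularity makes $\rho^z(S)$ nonincreasing in $z_i$ for $i\notin S$. The allowed values $t$ thus form an interval, and each can be tested by submodular minimization. Binary search finds the grid interval that contains the largest one. The other coordinates cut this interval into at most $n$ pieces, on each of which all constraints are affine in $t$. It remains to solve linear programs in one variable with the same separation oracle. Advancing an installment by a given gain is a simpler search of the same kind.

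Each new coordinate is a breakpoint or the solution of one linear equation. That equation involves $O(n)$ grid values, and its slope depends only on these values and $K$. A common denominator of all current numbers therefore grows by only polynomially many bits in each of the polynomially many steps.

Finally, evaluate this schedule with the true utilities. Each gain changes by at most $2nL/K$. In one round an agent has at most one donor and one recipient, and there are fewer than $2n^2$ rounds. So every surplus is at most $8n^3L/K\le\eps$ in absolute value. Final utilities change by at most $nL/K\le\eps/n$, and Lemma~\ref{lem:flow-core} gives exact core stability.
\end{proof}

\begin{theorem}
\label{thm:substitutes}
If all utilities satisfy substitutes, the circulation mechanism is reciprocal, core-stable, welfare-optimal, and group withholding-proof. It uses fewer than $2n^2$ rounds, and its credits and utilities are exactly computable in polynomial time.

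For submodular $L$-Lipschitz utilities, a schedule is computable in time polynomial in the input size and $\log(L/\eps)$, with exact core stability and additive error $\eps$ in the other three guarantees.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:standalone} and Lemma~\ref{lem:cycles}, the credit matrices of reciprocal schedules for $a$ are exactly the points of $P(a)$. Welfare is total flow, which $f^a$ maximizes. Since $U_i(a)=\inflow_i(f^a)$, the remaining claims follow from Lemmas~\ref{lem:flow-core}, \ref{lem:flow-truth}, and~\ref{lem:time}.
\end{proof}

Randomization cannot improve the welfare. If a lottery over schedules is reciprocal only at the end and only in expectation, its expected credit matrix still lies in $P(a)$. In particular, the mechanism achieves at least the optimum of Bhaskara et al.~\cite{BGIKMS} for Shapley sharing.

\section{Impossibility Results}
\label{sec:barriers}

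We now show that Theorem~\ref{thm:substitutes} needs substitutes, and that both positive theorems need rounds.

\subsection{Substitutes are a maximal domain}

A \emph{link} of capacity $B$ from $v$ to $v'$ is a term $Bx_{vv'}$ in the utility of $v'$. In every schedule, this term is credited to $v$. A \emph{chain} of length $\ell$ is a directed path of $\ell$ links through $\ell-1$ new agents.

Let $u$ be a utility on $[0,1]^M$ with $B=u(\one)>0$. For $b\in[0,1]^M$, let $\mathcal K(b)$ be the set of credit vectors that a recipient with utility $u$ can pay in a finite sequence of rounds ending below $b$. Define
\[
F(w,b)=\sup\{w\cdot\varphi:\varphi\in\mathcal K(b)\}.
\]
Since $\mathcal K(b)\subseteq[0,B]^M$, this function is continuous and positively homogeneous in $w$.

\paragraph{The economy.}
Fix distinct $i,k\in M$ and integer weights $w_l\ge2$ for $l\in M$. The economy $\mathcal E(w,i,k)$ has an agent $0$ with utility $u$, its donors $M$, and two agents $p,q$. All other utility comes from the following links and chains of capacity $B$:
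\begin{itemize}
\item a chain of length $w_l-1$ from $0$ to each $l\in M\setminus\{i,k\}$;
\item chains of length $w_i$ from $0$ to $p$ and from $q$ to $i$;
\item a chain of length $w_k$ from $q$ to $k$;
\item links from $i$ to $p$ and from $p$ to $q$.
\end{itemize}
Let $a^b$ be the report with $a^b_{l0}=b_l$ for $l\in M$ and all other entries equal to one.

\begin{lemma}
\label{lem:weights}
In every welfare-optimal schedule for $a^b$, the credits $\varphi$ paid by agent $0$ satisfy $w\cdot\varphi=F(w,b)$, and agent $i$ has utility $B-\varphi_k$.
\end{lemma}
\begin{proof}
Consider a reciprocal schedule, and let $s\le B$ be its flow from $p$ to $q$. Conservation determines all other flows. The chain to $l\notin\{i,k\}$ carries $\varphi_l$, and the chain to $p$ carries $\varphi_i+\varphi_k$. The chains to $k$ and $i$ carry $\varphi_k$ and $s-\varphi_k$. The link from $i$ to $p$ carries $s-\varphi_i-\varphi_k$. So $i$ has utility $s-\varphi_k$, and summing all flows gives the welfare
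\[
w\cdot\varphi+(w_i+2)s.
\]

Conversely, every $\varphi\in\mathcal K(b)$ occurs together with $s=B$. Follow a sequence of rounds that produces $\varphi$. In each round, raise the links to the flows above, evaluated at the credits paid so far and at $s=\varphi_i+\varphi_k$. These flows are nondecreasing and at most $B$. In a last round, raise $s$ to $B$ along the cycle through $p$, $q$, and $i$. A welfare-optimal schedule therefore has $s=B$ and maximizes $w\cdot\varphi$.
\end{proof}

\begin{theorem}
\label{thm:maximal}
Let $u$ be any utility that does not satisfy substitutes. There is an economy, in which one agent has utility $u$ and all others have linear utilities, that admits no welfare-optimal and withholding-proof mechanism.
\end{theorem}
\begin{proof}
Such a utility has $|M|\ge2$ and $u(\one)>0$. Suppose that every economy $\mathcal E(w,i,k)$ admits a welfare-optimal and withholding-proof mechanism. Let $b'\le b$ differ only in coordinate $i$, and put $G(w)=F(w,b)-F(w,b')$. Since $\mathcal K(b')\subseteq\mathcal K(b)$, we have $G\ge0$.

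We claim that $G$ is nonincreasing on $\mathbb R^M_{\ge0}$ in each coordinate $k\ne i$. By Lemma~\ref{lem:weights} and scaling, each positive rational $w$ has maximizers $\varphi(w)\in\mathcal K(b)$ and $\varphi'(w)\in\mathcal K(b')$ with $\varphi_k(w)\le\varphi_k'(w)$. The inequality says that $i$ does not gain by reporting $b_i'$. Let $\widetilde w$ arise from $w$ by adding a rational $t>0$ to $w_k$. Then
\[
F(\widetilde w,b)-F(w,b)\le t\varphi_k(\widetilde w),\qquad
F(\widetilde w,b')-F(w,b')\ge t\varphi_k'(w)\ge t\varphi_k(w).
\]
Hence $G(\widetilde w)-G(w)\le t(\varphi_k(\widetilde w)-\varphi_k(w))$. Apply this to $m$ equal steps from $w$ to $\widetilde w$. The sum telescopes and gives $G(\widetilde w)-G(w)\le tB/m$. Letting $m\to\infty$ and using continuity proves the claim.

If $w\ge0$ and $w_i=0$, the claim gives $0\le G(w)\le G(0)=0$. So $F(w,b)$ does not depend on the coordinates of $b$ that have weight zero. In particular, for every $S\subseteq M$,
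\[
F(\one[S],b)=F(\one[S],b[S])=u(b[S]).
\]
The inequality $G(\one)\le G(\one[M\setminus\{k\}])$ now reads
\[
u(b)-u(b[M\setminus\{k\}])\le u(b')-u(b'[M\setminus\{k\}]).
\]
As $i,k,b,b'$ were arbitrary, $u$ satisfies substitutes. This is a contradiction.
\end{proof}

Together with Theorem~\ref{thm:substitutes}, this is a characterization. A class of utilities that contains the linear ones admits a welfare-optimal and withholding-proof mechanism in every economy if and only if all its members satisfy substitutes.

\subsection{The welfare cost of complementarity}

In the remaining constructions, let $[t]_+=\max\{t,0\}$ and
\[
h(t)=\min\{2t,1\},\qquad r(t)=[2t-1]_+.
\]
Thus $h$ values the first half of a dataset and $r$ the second half. Such ramps are also used in~\cite{AC}. A sum of products of nonnegative, nondecreasing functions of distinct coordinates is monotone and supermodular.

\begin{theorem}
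\label{thm:price}
The following hold for monotone supermodular utilities.
\begin{enumerate}
\item For every $k\ge2$ there is an economy with $2k+2$ agents in which every reciprocal, truncation-proof mechanism obtains at most a fraction $2/k$ of the achievable reciprocal welfare on some report. This includes randomized mechanisms that are truncation-proof in expectation.
\item It is NP-hard to approximate the supremum of the welfare of reciprocal schedules within a factor $2^n$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first claim, take agents $p,q$, and agents $t$ and $e_t$ for $t\in\{1,\dots,k\}$. With $\eta=k^{-3}$, let
\[
\begin{gathered}
u_p=\sum_th(x_{tp}),\qquad u_q=x_{pq},\qquad u_{e_t}=\eta\,r(x_{te_t}),\\
u_t=x_{qt}\prod_{s\ne t}x_{e_st}+\eta x_{qt}+\eta\sum_{s\ne t}x_{e_st}.
\end{gathered}
\]
In a reciprocal schedule, conservation gives $u_p=u_q$ and $\sum_tu_t=u_q+\sum_tu_{e_t}\le1+k\eta$. So the welfare is at most $3\sum_tu_t+k\eta$. Under full reports, some $t$ has expected utility at most $1/k+\eta$.

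Let this agent report the fraction $1/2$. Its expected utility is still at most $1/k+\eta$. Now $u_{e_t}=0$, so $e_t$ earns no credit. Its credit at $s\ne t$ is at least $\eta x_{e_ts}$. Hence $x_{e_ts}=0$ and $u_s\le k\eta$. The expected welfare is at most
\[
3\bigl(1/k+\eta+(k-1)k\eta\bigr)+k\eta\le6/k.
\]
On the same report, welfare at least $3$ is achievable. For each $s\ne t$, use one round with gain $\eta$ along the cycle $q\to s\to e_s\to t\to p\to q$. This makes $x_{e_st}=1$. Then use one round with gain $1-(k-1)\eta$ along $q\to t\to p\to q$. The result has $u_t=u_p=u_q=1$.

For the second claim, take an instance of \textsc{Clique} with graph $(V,E)$ and target size $k\ge2$. The agents are $V$ and $0,p,q$. Put $\eta=2^{-n}/(3k)$, $\sigma(t)=[(k+1)t-k]_+$, and
\[
\begin{gathered}
u_v=\eta x_{pv}\quad(v\in V),\qquad u_p=k\eta x_{0p},\qquad u_q=x_{0q},\\
u_0=\eta\sum_vx_{v0}+x_{q0}\psi,\qquad
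\psi=\Bigl[\sum_{vv'\in E}\sigma(x_{v0})\sigma(x_{v'0})-\binom k2+1\Bigr]_+.
\end{gathered}
\]
The function $\psi$ is a convex nondecreasing function of a monotone supermodular function. Hence $\psi$ and $u_0$ are monotone and supermodular.

In a reciprocal schedule, the agents in $V$ earn $\sum_vu_v=u_p\le k\eta$ in total. So $\sum_vx_{v0}\le k$, and at most $k$ vertices have $\sigma(x_{v0})>0$. If there is no $k$-clique, then $\psi=0$ and $u_p+u_q=u_0\le k\eta$. The welfare is then at most $3k\eta=2^{-n}$. If there is a $k$-clique, one round can set $x_{0p}=1$ and $x_{pv}=x_{v0}=1$ for its vertices $v$. A second round sets $x_{q0}=x_{0q}=1$. Both rounds are reciprocal, and the welfare exceeds $2$.
\end{proof}

\subsection{One round is not enough}

Schedules with one round are the exchanges with Shapley sharing of~\cite{ACGM,AC}. A product of factors that vanish at zero contributes only when the last of its donors arrives, so its Shapley credit is divided equally among them.

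\begin{theorem}
\label{thm:one-round}
Let $k\ge2$.
\begin{enumerate}
\item There is a supermodular economy with $k+3$ agents and an agent $i$ with the following property. When the others report all their data, every reciprocal, core-stable one-round schedule gives $i$ utility $1$ if it reports all its data, and utility $k$ if it reports half.
\item There is a submodular economy with $2k+1$ agents in which, under full reports, every reciprocal, core-stable one-round schedule has welfare below $5$, while the circulation mechanism has welfare at least $k+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first claim, take agents $0,i,m$ and leaves $t=1,\dots,k$. Write $y_l=x_{l0}$ and $Q=2k+2$, and let
\[
\begin{gathered}
u_0=(k+1)\,h(y_m)\prod_th(y_t)+Q\,r(y_m)+2Q\,h(y_i)\sum_tr(y_t),\\
u_t=x_{0t},\qquad u_m=r(x_{im}),\qquad u_i=(k+2)x_{0i}.
\end{gathered}
\]
Let $i$ report $a_i\in\{1/2,1\}$, and put $\alpha=r(a_i)\in\{0,1\}$. Write $D=h(y_m)\prod_th(y_t)$ and $C_t=Q\,h(y_i)r(y_t)$. Reciprocity gives
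\[
u_t=D+C_t\le1,\qquad u_m=D+Q\,r(y_m)\le\alpha,\qquad u_i=u_m+\sum_tC_t\le k+1.
\]
Adding the credits paid by agent $0$ gives $u_0\le2k+1<Q$. So both $0$ and $i$ strictly improve in each of the coalitions $\{0,i,t\}$ and $\{0,i,m\}$. Core stability forces $u_t=1$ for all $t$, and $u_m=\alpha$.

If $h(y_t)<1$, then $C_t=0$ and $D<1$, contrary to $u_t=1$. Thus $D=h(y_m)$. If $r(y_m)>0$, then $D=1$ and $u_m>1$, which is impossible. Therefore $D=\alpha$ and $C_t=1-\alpha$, and so $u_i=\alpha+k(1-\alpha)$.

For the second claim, take agents $0,s$, leaves $t=1,\dots,k$, and a chain of length $k$ and capacity one from $0$ to $s$. With $y_l=x_{l0}$ again, let
\[
u_0=\max\{y_s,h(y_1),\dots,h(y_k)\}+\frac1k\sum_tr(y_t),\qquad u_t=3x_{0t}.
\]
These utilities are submodular. In a reciprocal schedule, $\sum_tu_t\le u_0\le2$. Every leaf thus strictly improves in the coalition $\{0,1,\dots,k\}$. Core stability forces $u_0=2$, and hence $y_t=1$ for all $t$. In one round, $s$ then has a positive marginal contribution only when it precedes all leaves. Its credit is at most $1/(k+1)$, and so is the flow on the chain. The welfare is at most $2+2+k/(k+1)<5$.

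In contrast, one unit of flow along the chain and back to $0$ lies in $P(\one)$ and has total value $k+1$. The circulation mechanism achieves at least this welfare.
\end{proof}

\end{document}
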